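\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\oo}{\operatorname{o}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\DT}{\mathsf{DTIME}^1}

\title{A Tight Time Hierarchy for Deterministic One-Tape Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We prove that deterministic one-tape Turing machines decide strictly more languages in time $\OO(T(n))$ than in time $\oo(T(n))$, for every well-behaved time bound $T$ between $n\log n$ and $2^{n^{1/50}}$. This covers $T(n)=n^a$ for every rational $a>1$. A tight hierarchy of this kind has been known since the 1960s for one tape and time bounds up to $n^2$, and since 1982 for every fixed number of tapes greater than one. Above $n^2$, the classical theorem for one tape loses a factor of $\log T(n)$. We remove this factor entirely.

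The proof has two parts. First, a one-tape machine can enforce a time bound $\tau$ with constant overhead if it is given $\OO(\log^4\tau)$ bits of good advice. Second, if the hierarchy were not tight, the goodness of the advice would have a short proof, which a diagonalizing machine could read from its input.

\section{Introduction}

Does a little more time always let a one-tape Turing machine\footnote{Machines are deterministic unless we say otherwise. The single tape also holds the input.} solve more problems? At the bottom of the scale it does not. Trakhtenbrot~\cite{Trakhtenbrot} and Hartmanis~\cite{Hartmanis} showed that such machines decide only regular languages in time $\oo(n\log n)$, so nothing is gained between $n$ and $n\log n$. Between $n\log n$ and $n^2$, crossing sequences show that every unbounded factor helps~\cite{Hartmanis,Hennie}. But crossing sequences give no lower bounds beyond $n^2$, and there we have to diagonalize.

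A diagonalizing machine simulates other machines, and it must keep its own time bound even when they do not keep theirs. It cannot sort out the slow ones in advance: Gajser~\cite{Gajser} proved that, if $T(n)\geq n+1$ and $T(n)=\Omega(n\log n)$, then no algorithm verifies whether a one-tape machine runs in time $T(n)$. So it has to count the simulated steps. With only one head, the obvious way is to drag a counter along, which costs a factor of $\log T(n)$. This is why the classical theorem~\cite{Hartmanis}, which is also the textbook form of the time hierarchy theorem~\cite[Chapter 9]{Sipser}, separates time $\OO(T(n))$ only from time $\oo(T(n)/\log T(n))$.

We show that no factor has to be lost. Writing $\DT$ for one-tape time classes, we prove that
$$\DT(\oo(T))\subsetneq\DT(\OO(T))$$
for all nondecreasing time-constructible $T$ with $T(n+1)=\OO(T(n))$, $T(n)=\Omega(n\log n)$ and $T(n)\leq 2^{n^{1/50}}$ (see Theorem~\ref{main}). For example, some language can be decided on one tape in time $\OO(n^3)$, but not in time $\oo(n^3)$. On the scale of functions $n^a\log^b n$, the gap of Trakhtenbrot and Hartmanis is thus the only gap (see Corollary~\ref{onlygap}).

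The natural way to prove this would be to build a clock with constant overhead. We do not know whether such a clock exists, and we use two weaker ones instead. The first handles computations that make $\tau$ steps on at most $\tau/\log^4\tau$ cells, which we call narrow (see Lemma~\ref{narrow}). The second handles all computations, but it needs a short advice word that depends on $\tau$ (see Theorem~\ref{clock}). This clock estimates the elapsed time from a few sampled cells. The simulated machine may know the advice, but it carries too little information to the distant parts of the tape to evade the samples there.

We would like the diagonalizing machine to take the advice from its input. The trouble is that bad advice can make the clock overrun, and testing the advice directly takes far more than $\tau$ steps. Here we use the assumption that the hierarchy is not tight. It gives a speed-up for narrow computations. The faster computation need not be narrow, but a short hint makes it narrow again, so the speed-up can be repeated. In the end, very long computations get short proofs that can be checked quickly (see Lemma~\ref{proofs}); for polynomial $T$ this means that $\mathsf{NP}=\mathsf{EXP}$. That is not known to be false, but it is exactly what we need. The input can now hold good advice \emph{together with a proof that it is good}, and the diagonalization goes through.

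The closest earlier result is due to F\"urer~\cite{Furer82,Furer84}, who used a distributed counter to prove the tight hierarchy for $k$-tape machines, for every fixed $k\geq 2$. Lory\'s and Li\'skiewicz~\cite{LL} applied this counter to nondeterministic one-tape machines. Deterministic hierarchies were studied further by Lory\'s~\cite{Lorys}; we were unable to consult that paper and do not quote its bounds. For regular time bounds, padding lowers a logarithmic gap to any fixed positive power of the logarithm (see~\cite{Paul}), but it does not close it. For machines with one work tape and a separate input tape, Iwama and Iwamoto~\cite{II} obtained a gap of $\log\log T$ for polynomial $T$. When the number of tapes is unrestricted, Okechukwu~\cite{Okechukwu} recently obtained a gap of $\log T/\log\log T$ for general bounds. We know of no earlier tight hierarchy for deterministic one-tape time above $n^2$.

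Several of our tools are borrowed. The tree of digits in Lemma~\ref{smooth} is a variant of F\"urer's counter; similar trees are used for counting in networks~\cite{AAPS}. Sampling with extractors, and using them against an observer with limited information, goes back to Nisan and Zuckerman~\cite{NZ,Zuckerman}. Checking a one-tape computation block by block from guessed crossings is an idea of Hopcroft and Ullman~\cite{HU} and Paterson~\cite{Paterson}. Iterating an assumed speed-up is familiar from the nondeterministic time hierarchy~\cite{SFM}, and advice has been used to obtain hierarchies for probabilistic time~\cite{Barak,FS}.

\section{Preliminaries}

\paragraph{Basic notation.}
Logarithms have base 2, $[a,b)$ is the set of integers $x$ with $a\leq x<b$, and $\poly(k)$ stands for $k^{\OO(1)}$. All inputs are binary words, and numbers are written in binary. The word $\langle u_1,\ldots,u_r\rangle$ is obtained by doubling every bit of $u_1,\ldots,u_r$ and ending each of these fields with $01$. For fixed $r$, such words form a prefix-free regular language. For $|w|<n$, put $\pad_n(w)=w10^{n-|w|-1}$.

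\paragraph{Models used.}
We use the one-tape machines of~\cite{Gajser}. The tape is infinite in both directions, an input of length $n$ occupies the cells $[0,n)$, and the head starts in cell $0$ and moves in every step. A step is \emph{made at} the cell that is scanned before it. A machine accepts, rejects or runs forever. The tape alphabet is any finite set, so we may use any fixed number of tracks. By folding the tape, we can make a machine avoid the negative cells at the cost of a constant factor in time and space.

A machine can \emph{drag} a record of $r$ bits along with its head, on separate tracks, in $\OO(r)$ steps per cell. Within the same bound it can increment, decrement and compare counters in the record. So it can measure, or walk, a distance $N$ in $\OO(N\log N)$ steps. A polynomial-time computation on the record takes $\poly(r)$ steps. When we call a procedure, its arguments are written on separate tracks from cell $0$ on, and it works on tracks of its own.

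We write $\DT(\OO(T))$ and $\DT(\oo(T))$ for the classes of languages decided by a one-tape machine whose worst-case running time is $\OO(T(n))$ and $\oo(T(n))$, respectively.

\paragraph{Admissible functions.}
We call $T:\NN\rightarrow\NN$ \emph{admissible} if
\begin{itemize}
\item $T$ is nondecreasing and $T(n+1)=\OO(T(n))$,
\item some one-tape machine, on input $1^n$, writes $T(n)$ from cell $0$ on in $\OO(T(n))$ steps, and
\item $T(n)=\Omega(n\log n)$, and $T(n)\leq 2^{n^{1/50}}$ for all large $n$.
\end{itemize}

\paragraph{A universal machine.}
The following standard fact lets us build clocks for one machine only.

\begin{lemma}\label{universal}
There is a one-tape machine $U$ that never enters a negative cell and has the following property. For every one-tape machine $M$ there are a word $[M]$ and a constant $c_M$ such that, for all $x$, the outcome of $U$ on $[M]x$ is that of $M$ on $x$. If $M$ halts on $x$ after $t$ steps and visits $s$ cells, then $U$ makes at most $c_M(t+|x|^2+1)$ steps and visits at most $c_M(s+|x|+1)$ cells.
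\end{lemma}
\begin{proof}
Let $[M]$ be a self-delimiting description of $M$. The machine $U$ first replaces each bit of $x$ by a block long enough to hold a tape symbol of $M$. It then simulates $M$ while dragging $[M]$ and the current state, so the cost of a step depends only on $M$. Finally, fold the tape.
\end{proof}

We fix $U$ and denote its number of states by $q$.

\paragraph{Crossing sequences.}
Boundary $i$ lies between the cells $i-1$ and $i$. The \emph{crossing sequence} at this boundary lists the states of the machine just after each crossing. The \emph{entry sequence} lists only those that follow a crossing from left to right.

A boundary $i>0$ and a finite sequence of states of $U$ \emph{generate} a run as follows. Start $U$ on a blank tape, in cell $i$ and in the first state of the sequence. Whenever the head moves to cell $i-1$, put it back on cell $i$ in the next state of the sequence. Stop when $U$ halts or no state is left. If $i>|w|$, then at every moment of the computation of $U$ on $w$, the steps made so far at the cells $i,i+1,\ldots$ form an initial part of the run generated by $i$ and the entry sequence so far. If the computation is over, they form the whole run.

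\begin{lemma}\label{space}
There is a constant $c_0$ such that the following holds for all large $\tau$. If $|w|\leq\sqrt\tau$ and $U$ halts on $w$ within $\tau$ steps, then $U$ stays in the cells $[0,c_0\tau/\log\tau)$.
\end{lemma}
\begin{proof}
Let $R$ be the rightmost visited cell and let $N=R-|w|$; we may assume that $N\geq 2$. For $|w|<i\leq R$, the entry sequence at boundary $i$ determines $R-i$. So these $N$ sequences are distinct. At most $q\sqrt N$ sequences have length at most $\log N/(2\log q)$. Hence $\tau\geq (N-q\sqrt N)\log N/(2\log q)$, which gives $N=\OO(\tau/\log\tau)$.
\end{proof}

\paragraph{Extractors.}
We use the extractor of Nisan and Zuckerman~\cite{NZ}, for entropy rate $1/2$ and error $r^{-4}$.

\begin{proposition}[\cite{NZ}]\label{extractor}
There is a constant $\eta>0$ such that, for all large $r$, there are a positive integer $d=d(r)=(\log r)^{\OO(1)}$ and a function $E_r:\{0,1\}^r\times\{0,1\}^{d}\rightarrow\{0,1\}^{\lfloor\eta r\rfloor}$, both computable in time $\poly(r)$, with the following property. If $\sigma$ is uniform on a set of at least $2^{r/2}$ words and $y$ is independent of $\sigma$ and uniform on $\{0,1\}^d$, then $(y,E_r(\sigma,y))$ is within statistical distance $r^{-4}$ of the uniform distribution.
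\end{proposition}

\begin{corollary}\label{sampler}
Let $j\leq\eta r$, let $E_r^j$ consist of the first $j$ bits of $E_r$, and let $f:\{0,1\}^d\times\{0,1\}^j\rightarrow[0,1]$ have mean $\mu$. Then all but a fraction $2^{1-r/2}$ of the words $\sigma\in\{0,1\}^r$ satisfy
$$\Bigl|2^{-d}\sum_{y}f\bigl(y,E_r^j(\sigma,y)\bigr)-\mu\Bigr|\leq r^{-4}.$$
\end{corollary}
\begin{proof}
If the average were above $\mu+r^{-4}$ for at least $2^{r/2}$ words $\sigma$, then the uniform distribution on these words would contradict Proposition~\ref{extractor}. The same holds for averages below $\mu-r^{-4}$.
\end{proof}

\section{Clocks}\label{clocks}

In this section we build the two clocks for $U$. The time bound $\tau$ is always assumed to exceed a suitable constant, and no hidden constant depends on $\tau$ or on the input of $U$. Let $k$ be the least power of two with $k\geq\log\tau$, and let $\ell$ be the least power of two with $\ell\geq16\tau/k^4$. Then
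\begin{equation}\label{parameters}
\log\tau\leq k<2\log\tau,\qquad \ell\geq\frac{\tau}{\log^4\tau},\qquad 16\tau\leq k^4\ell<32\tau .
\end{equation}

\subsection{Narrow computations}

The steps of a machine can be spread very unevenly over its tape. The first lemma converts them, at constant amortized cost, into events that are spread almost evenly.

\begin{lemma}\label{smooth}
There is a one-tape subroutine, the \emph{smoother}, that works inside any interval $I$ of $2^m$ cells with marked ends, $m\geq1$, and is initialized in $\OO(m2^m)$ steps. It can then be called at any cell of $I$, and it returns the head to that cell. We call this a \emph{tick}. During a tick the smoother may enter a special state several times; each time, we speak of a \emph{pulse} at the scanned cell. If $\nu(x)$ is the number of pulses at cell $x$ during the first $t$ ticks, then
\begin{enumerate}[ a)]
\item these ticks take $\OO(t)$ steps altogether,
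\item $t/16\leq\sum_{x\in I}\nu(x)\leq t$, and
\item $|\nu(x)-\nu(x')|\leq m^4$ for all $x,x'\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the cells of $I$ from $0$. A \emph{node of level} $h$, where $0\leq h\leq m$, is an interval $[a2^h,(a+1)2^h)\subseteq I$. The nodes form a binary tree with root $I$. Put
$$\theta_h=8^{\lfloor\log(h+1)\rfloor},\qquad \omega_h=\theta_h2^h,\qquad \rho_h=\omega_{h+1}/\omega_h .$$
Then $(h+1)^3/8<\theta_h\leq(h+1)^3$, $\omega_0=1$ and $\rho_h\in\{2,16\}$. Every node $v$ of level $h<m$ has a \emph{digit} in $\{0,\ldots,\rho_h\}$, initially $0$. A tick at cell $x$ delivers a token to the node $\{x\}$. A token delivered to a node $v$ of level $h$ is handled as follows.
\begin{itemize}
\item If $v$ is the root, make $\theta_m$ pulses at every cell of $I$.
\item Otherwise, if the digit of $v$ is $0$, set it to $1$ and make $\theta_h$ pulses at every cell of $v$.
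\item Otherwise, if the digit is less than $\rho_h$, increase it by $1$.
\item Otherwise, set it to $1$ and deliver a token to the parent of $v$.
\end{itemize}
A digit never returns to $0$. Let $a$ be the number of tokens that have reached the root, and let $h(v)$ be the level of $v$. After $t$ ticks,
$$t=a\,\omega_m+\sum_{v\neq I}\mathrm{digit}(v)\,\omega_{h(v)}
\qquad\text{and}\qquad
\nu(x)=a\,\theta_m+\sum_{\substack{v\neq I,\ x\in v\\ \mathrm{digit}(v)>0}}\theta_{h(v)} .$$
Summing the second identity over $x$ and comparing it with the first gives b), because digits are at most $16$. Since $\sum_{h<m}\theta_h\leq m^4$, the second identity also gives c).

It remains to implement the rules. The \emph{home} of $\{x\}$ is the cell $x$, and the home of a node $[a,a+2^h)$ with $h\geq1$ is the cell $a+2^{h-1}$. Every cell is the home of one node of level $0$ and of at most one other node. At its home, a node stores its digit and whether it is a left child, a right child or the root. This information can be written in $\OO(m2^m)$ steps by dragging a position counter over $I$.

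During a tick, the calling cell is marked and the head drags the current level $h$. The level and the information at the home of $v$ determine the displacements to both ends of $v$ and to the home of its parent. They are at most $2^h$, so each can be walked in $\OO((h+1)2^h)$ steps. This bound also covers computing $\theta_h$ and $\rho_h$, and the final search for the calling cell, which lies in the last node served. Scratch space that would stick out of $I$ has length $\OO(2^m)$, and we fold it back on additional tracks.

Pulses are made in $\theta_h$ sweeps between the marked ends of $v$. Counting the sweeps costs $\OO(h+1)$ steps per sweep, so a pulse costs $\OO(1)$ steps, and all pulses cost $\OO(t)$ by b). At most $t/\omega_h$ tokens are delivered on level $h$. So everything else costs
$$\OO\Bigl(\sum_{h\geq0}\frac{t}{\omega_h}(h+1)2^h\Bigr)=\OO\Bigl(t\sum_{h\geq0}\frac1{(h+1)^2}\Bigr)=\OO(t).\qedhere$$
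\end{proof}

By b) and c), every cell $x\in I$ satisfies
\begin{equation}\label{onecell}
\frac{t}{16|I|}-m^4\leq\nu(x)\leq\frac t{|I|}+m^4 .
\end{equation}
So we can tell the time by watching a single cell. The \emph{plain meter} consists of a smoother on $[0,\ell)$ and a counter at cell $0$ for the pulses at that cell. It \emph{rings} at the end of the first tick in which the count reaches $2k^4$. It is initialized in $\OO(k\ell)$ steps. As $\log\ell\leq k$, Inequality~\eqref{onecell} shows that the first $t$ ticks take $\OO(t+\ell)$ steps, including the work on the counter, and that
\begin{equation}\label{plain}
t\geq k^4\ell\ \text{ if the meter has rung,}\qquad t<48k^4\ell\ \text{ if it has not.}
\end{equation}

We say that $U$ accepts $w$ \emph{narrowly in time} $\tau$ if it accepts $w$ within $\tau$ steps and stays in the cells $[0,\tau/\log^4\tau)$. For large $\tau$, this remains true when $\tau$ is increased.

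\begin{lemma}\label{narrow}
There is a one-tape procedure, the \emph{narrow clock}, that takes $\tau$ and a word $w$ with $|w|\leq\sqrt\tau$, and answers yes or no in $\OO(\tau)$ steps. If $U$ accepts $w$ narrowly in time $\tau$, the answer is yes. If the answer is yes, then $U$ accepts $w$.
\end{lemma}
\begin{proof}
Initialize the plain meter and simulate $U$ on $w$, with one tick for each step. Answer yes if $U$ accepts. Answer no if $U$ rejects, if it leaves $[0,\ell)$, or if the meter rings. By \eqref{parameters} and~\eqref{plain}, the meter does not ring during the first $\tau$ steps, and only $\OO(\tau)$ steps are simulated.
\end{proof}

\subsection{Arbitrary computations}

The error in~\eqref{onecell} amounts to about $|I|\log^4|I|$ ticks. By Lemma~\ref{space} we have to handle intervals of order $\tau/\log\tau$, and then this error is too large. We reduce it with the help of advice.

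\begin{theorem}\label{clock}
There are a set of pairs $(\tau,\alpha)$, called \emph{good}, a one-tape machine $G$ and a one-tape procedure, the \emph{advised clock}, with the following properties.
\begin{enumerate}[ a)]
\item For every large $\tau$ there is a word $\alpha$ of length $\OO(\log^4\tau)$ such that $(\tau,\alpha)$ is good.
\item $G$ accepts $\langle\tau,\alpha\rangle$ iff $(\tau,\alpha)$ is good, and in that case it makes at most $2^{\log^5\tau}$ steps.
\item If $(\tau,\alpha)$ is good and $|w|\leq\sqrt\tau$, then the advised clock, given $\tau$, $\alpha$ and $w$, stops after $\OO(\tau)$ steps. If moreover $U$ halts on $w$ within $\tau$ steps, then the clock reports the outcome.
\end{enumerate}
\end{theorem}

Note that the advice does not depend on $w$, so c) also holds for words $w$ that contain $\alpha$. Before we prove the theorem, we describe a more precise meter.

\paragraph{Sampled meters.}
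Let $\gamma\geq\max\{1,1/\eta\}$ be an integer constant, to be fixed later. A sampled meter is specified by
\begin{itemize}
\item an interval $I$ of $s=2^m$ cells, where $\ell\leq s\leq\tau$,
\item an integer $b$ with $k\leq b\leq k^5$, its \emph{quota}, and
\item a word $\sigma\in\{0,1\}^{\gamma b}$, its \emph{seed}.
\end{itemize}
Put $d=d(\gamma b)$ and $P=2^d$. Since $d=(\log k)^{\OO(1)}$, we have $1+d^4\leq k$ and $P\cdot\poly(k)=\oo(\ell)$. Cut $I$ into $P$ \emph{pieces} of length $s/P$ and number them by the words $y\in\{0,1\}^d$. The \emph{sample} $x_y$ is the cell of piece $y$ whose offset in that piece is $E_{\gamma b}^{m-d}(\sigma,y)$. This is well defined because $m\leq k\leq\eta\gamma b$.

The meter contains two smoothers. The first works on $I$ and receives the ticks of the meter. The second works on the $P$ first cells of the pieces as if they were adjacent, so one of its steps costs $\OO(s/P)$ steps of the machine. Whenever the first smoother makes a pulse at a sample $x_y$, it is suspended, the second smoother is ticked at the first cell of piece $y$, and the head returns to $x_y$. The pulses of the second smoother at the first cell of $I$ are counted there. The meter \emph{rings} at the end of the first of its ticks in which this count reaches $2b$.

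Consider a finite sequence of cells of $I$, and let $\nu(x)$ count the pulses of a newly initialized smoother on $I$ that is ticked at these cells in turn. We call $\sigma$ \emph{accurate} for the sequence if
$$\Bigl|\frac1P\sum_y\nu(x_y)-\frac1s\sum_{x\in I}\nu(x)\Bigr|\leq1 .$$
By Lemma~\ref{smooth}\,c), the function $(\nu-\min\nu)/k^4$ takes values in $[0,1]$. Since $\gamma b\geq k$, Corollary~\ref{sampler} shows that
\begin{equation}\label{fraction}
\text{for each sequence, the fraction of inaccurate seeds is at most }2^{1-\gamma b/2}.
\end{equation}

\begin{lemma}\label{meter}
If the ends of $I$ are marked and $b$ and $\sigma$ are written at its left end, then the sampled meter can be initialized in $\OO(bs)$ steps. Suppose that $\sigma$ is accurate for the sequence of its first $t$ ticks. Then these ticks take $\OO(t+s)$ steps, and
$$t\geq bs\ \text{ if the meter has rung,}\qquad t<768\,bs\ \text{ if it has not.}$$
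\end{lemma}
\begin{proof}
Drag $\sigma$ and a position counter over $I$. At the start of each piece, mark that cell and compute the offset of the sample, which is then marked in passing. This takes $\OO(bs)+P\cdot\poly(k)=\OO(bs)$ steps. Initializing the two smoothers takes $\OO(ms+ds)=\OO(bs)$ steps.

Let $t'=\sum_y\nu(x_y)$ be the number of ticks of the second smoother, and let $c$ be the number of its pulses at the first cell of $I$. Accuracy and Lemma~\ref{smooth}\,b) give $t/(16s)-1\leq t'/P\leq t/s+1$. Inequality~\eqref{onecell} for the second smoother gives $t'/(16P)-d^4\leq c\leq t'/P+d^4$. Hence
$$\frac{t}{256s}-k\leq c\leq\frac ts+k .$$
As $k\leq b$, this proves the two bounds on $t$. The first smoother takes $\OO(t)$ steps. The second, with the walks from and to the samples, takes $\OO(t's/P)=\OO(t+s)$ steps. The counter need not go beyond $2b$, so it takes $\OO(ck)=\OO(t+s)$ steps.
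\end{proof}

A seed cannot be accurate for all sequences. It only has to be accurate for those that $U$ can produce, and far from the input these are limited by the time that $U$ has spent on the way there. So we let the seeds grow with that time. Bringing a longer seed from cell $0$ is then paid for by steps that $U$ has already made.

\paragraph{Proof of Theorem~\ref{clock}.}
Let $Z$ be the least integer with $S:=2^Z\ell\geq c_0\tau/\log\tau$. Then $Z=\OO(\log k)$ and $S=\OO(\tau/k)$. Divide $[0,S)$ into the \emph{zones}
$$I_0=[0,\ell),\qquad I_z=[2^{z-1}\ell,\,2^z\ell)\quad(1\leq z\leq Z).$$
Their lengths $s_z$ satisfy $s_z\leq2s_{z-1}$. Fix a constant $\Lambda$ such that, for all large $\tau$,
\begin{equation}\label{lambda}
2(k^4\ell+kS)+4\tau\leq\Lambda\tau .
\end{equation}
Let $B$ be the set of powers of two $b$ with $k\leq b\leq\Lambda k^4$. An advice word $\alpha$ is the concatenation of one seed $\sigma_b\in\{0,1\}^{\gamma b}$ for each $b\in B$. Its length is $\OO(k^4)$.

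\medskip\noindent\emph{The procedure.}
The advised clock keeps a table of quotas $b_0,\ldots,b_Z$ at cell $0$. We write $\Phi=\sum_{z=0}^Zb_zs_z$.
\begin{enumerate}[(i)]
\item Mark the zones. Set $b_0=k^4$, and $b_z=\max\{k,b_{z-1}/4\}$ for $z=1,\ldots,Z$. Start the plain meter on $I_0$. For each $z\geq1$, start a sampled meter on $I_z$ with quota $b_z$ and seed $\sigma_{b_z}$.
\item Simulate $U$ on $w$. For each step, tick the meter of the zone in which the step is made, at the cell where it is made. If $U$ halts, \textbf{report the outcome}. If it reaches cell $S$, or if the plain meter rings, \textbf{give up}.
\item\label{ring} Whenever the meter of a zone $z\geq1$ rings, do the following before the next step of $U$.
\begin{itemize}
\item Double $b_z$. Then, for $z'=z+1,\ldots,Z$ in turn, double $b_{z'}$ if $b_{z'}<b_{z'-1}/4$.
\item If now $\Phi>\Lambda\tau$, \textbf{give up}.
\item Otherwise, in each zone whose quota has changed, erase the meter and start a new one with the new quota $b$ and the seed $\sigma_b$.
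\end{itemize}
\end{enumerate}
The lifetime of one meter is a \emph{phase} of its zone. The quota doubles from each phase of a zone to the next, and $I_0$ has a single phase. All quotas are powers of two, and at every tick
\begin{equation}\label{quota}
b_z\geq\max\{k,\,b_{z-1}/4\}\qquad(1\leq z\leq Z).
\end{equation}
Moreover, a quota $b_{z'}$ that is doubled because of its left neighbour becomes equal to $b_{z'-1}/4$.

Initially, $b_zs_z\leq ks_z+b_{z-1}s_{z-1}/2$ for $z\geq1$. Summing gives $\Phi\leq2(k^4\ell+kS)\leq\Lambda\tau$. So $\Phi\leq\Lambda\tau$ whenever a meter is started or ticked. As $s_z\geq\ell\geq\tau/k^4$, all quotas in use belong to $B$.

\medskip\noindent\emph{Good advice.}
Let $1\leq z\leq Z$ and $b\in B$. Choose a boundary $i$ with $\ell/2<i\leq2^{z-1}\ell$ and a sequence of at most $2^{14}b$ states of $U$. Take the first $\tau^2$ steps of the run that they generate, or the whole run if it is shorter. For those of these steps that are made in $I_z$, list in order the cells where they are made. Every contiguous part of such a list is called a \emph{$(z,b)$-test}. Since $b\geq\log\tau$, the number of $(z,b)$-tests is at most
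$$S\cdot q^{2^{14}b+1}\cdot(\tau^2+1)^2\leq2^{c_1b},$$
where the constant $c_1$ depends only on $q$. We call $(\tau,\alpha)$ \emph{good} if $\tau$ is large enough for the estimates of this section, $\alpha$ has the length of an advice word, and $\sigma_b$ is accurate on $I_z$ for every $(z,b)$-test, for all $z\geq 1$ and $b\in B$.

Now fix $\gamma\geq2c_1+6$. By~\eqref{fraction}, the fraction of words in $\{0,1\}^{\gamma b}$ that are unsuitable as $\sigma_b$ is at most $Z\cdot2^{c_1b}\cdot2^{1-\gamma b/2}<1$. This proves a).

The machine $G$ goes through all tests. There are $2^{\OO(k^4)}$ of them, and each can be generated and checked in time $\poly(\tau)$. So $G$ needs $2^{\OO(k^4)}\leq2^{\log^5\tau}$ steps, even on one tape. This proves b).

For the rest of the proof, let $(\tau,\alpha)$ be good and let $|w|\leq\sqrt\tau$. We write $t_z$ for the number of ticks so far in zone $z$, in all its phases together, and we put $t=\sum_zt_z$.

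\medskip\noindent\emph{The seeds are always accurate.}
We claim that, after each tick of a sampled meter, its seed is accurate for the sequence of ticks of the current phase. Consider such a tick, in zone $z\geq1$, and assume the claim for all earlier ticks. In what follows, the quotas are those in force at this tick.

Take any past or current phase of any zone, with quota $b$ and zone length $s$. Before its latest tick, the meter had not rung. By Lemma~\ref{meter} and the induction hypothesis, or by~\eqref{plain} in zone $0$, the phase has had at most $768\,bs$ ticks. Summing over the phases, we get
$$t_{z'}\leq1536\,b_{z'}s_{z'}\quad(0\leq z'\leq Z),\qquad\text{and so}\qquad t\leq1536\,\Lambda\tau\leq\tau^2 .$$
In particular, \eqref{quota} gives $t_{z-1}\leq6144\,b_zs_{z-1}$. The right half of $I_{z-1}$ has $s_{z-1}/2$ cells. So it contains a cell $i-1$ at which at most $12288\,b_z$ steps have been made. The entry sequence at boundary $i$ therefore has length at most $2^{14}b_z$, and $|w|\leq\ell/2<i\leq2^{z-1}\ell$. The steps made so far to the right of this boundary, including the current one, form an initial part of the run generated by $i$ and this entry sequence. Hence the ticks of the current phase of zone $z$ form a $(z,b_z)$-test. The seed $\sigma_{b_z}$ is accurate for it, which proves the claim.

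\medskip\noindent\emph{The clock makes $\OO(\tau)$ steps.}
Marking the zones takes $\OO(kS)=\OO(\tau)$ steps. We show that a phase of zone $z$ with quota $b$ costs $\OO(bs_z)$ steps.

To start the phase, the clock drags a record of $\OO(b)$ bits from cell $0$ to $I_z$ and initializes the meter. The distance is $\OO(s_z)$, so this costs $\OO(bs_z)$. The phase has at most $768\,bs_z$ ticks, which cost $\OO(bs_z)$ by the claim and Lemma~\ref{meter}, or by the bound for the plain meter. If the phase ends with a ring, the clock marks the position of $U$ and walks to cell $0$, counting the zones on the way. There it updates the table in $\poly(k)$ steps. It later returns to the marked cell from the last restarted zone. These walks cost $\OO(k)$ times the length of a zone involved, and we charge them to the ended and the restarted phases.

The sum of $bs_z$ over all phases that are ever started is at most $2\Lambda\tau$. So the total is $\OO(\tau)$.

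\medskip\noindent\emph{The clock does not give up too early.}
For $z\geq 1$, we have
$$b_z\leq\max\{k,\ b_{z-1}/4,\ 2t_z/s_z\}$$
initially and after every update of the table. Indeed, the right-hand side never decreases, so we only have to look at the moments when $b_z$ is doubled. If this is caused by the left neighbour, the new value is $b_{z-1}/4$. If it is caused by a ring in zone $z$, then the claim and Lemma~\ref{meter} show that the old value was at most $t_z/s_z$.

Multiplying by $s_z\leq2s_{z-1}$ gives $b_zs_z\leq ks_z+b_{z-1}s_{z-1}/2+2t_z$. We sum over $z\geq 1$ and add $b_0s_0=k^4\ell$ to obtain
$$\Phi\leq k^4\ell+kS+\Phi/2+2t .$$
By~\eqref{lambda}, it follows that $\Phi\leq\Lambda\tau$ as long as $t\leq\tau$.

Now suppose that $U$ halts on $w$ within $\tau$ steps. Then the clock does not give up in Step~(\ref{ring}). By Lemma~\ref{space}, $U$ does not reach cell $S$, and by \eqref{parameters} and~\eqref{plain}, the plain meter does not ring. So the clock reports the outcome. This proves c).\qed

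\section{The hierarchy}

We can now state the main result. Its proof takes up the rest of the paper.

\begin{theorem}\label{main}
For every admissible function $T$, we have $\DT(\oo(T))\subsetneq\DT(\OO(T))$.
\end{theorem}

\begin{corollary}\label{onlygap}
Let $a\geq1$ and $b\geq0$ be rational numbers. Then $\DT(\oo(n^a\log^bn))=\DT(\OO(n^a\log^bn))$ iff $a=1$ and $0<b<1$.
\end{corollary}
\begin{proof}
If $a>1$ or $b\geq1$, apply Theorem~\ref{main} to the admissible function $\lceil n^a\rceil\cdot\bigl\lceil\lceil\log(n+2)\rceil^b\bigr\rceil$. If $a=1$ and $0<b<1$, both classes consist of the regular languages~\cite{Hartmanis,Trakhtenbrot}. If $a=1$ and $b=0$, parity separates the classes, because a machine that decides it has to read its whole input.
\end{proof}

\subsection{Time bounds up to quadratic}

This case is classical~\cite{Hartmanis,Hennie}. We include the proof because we need it for functions that are only infinitely often at most quadratic.

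\begin{proposition}\label{low}
Theorem~\ref{main} holds if $\liminf_{n\to\infty}T(n)/n^2<\infty$.
\end{proposition}
\begin{proof}
For $n\geq3$, put $m=\min\{\lfloor T(n)/n\rfloor+2\lceil\log n\rceil,\lfloor n/3\rfloor\}$. Let $L$ contain a word of length $n\geq 3$ iff its first $m$ bits equal its last $m$ bits. A one-tape machine can compute $m$, mark the two parts and compare them in $\OO(T(n)+n\log n+mn)=\OO(T(n))$ steps.

Suppose that a machine with $q'$ states decides $L$ in time $t(n)$. On each of the $2^m$ inputs $u0^{n-2m}u$ with $|u|=m$, one of the boundaries $m,\ldots,n-m$ has a crossing sequence of length at most $3t(n)/n$. Two words $u\neq u'$ cannot give the same boundary and the same crossing sequence, since the machine would then accept $u0^{n-2m}u'$~\cite{Hennie}. So $2^m\leq n\cdot(q')^{3t(n)/n+1}$. For large $n$ we have $m\geq2\log n$, and hence $t(n)=\Omega(mn)=\Omega(\min\{T(n),n^2\})$. As $T(n)=\OO(n^2)$ along an infinite sequence of lengths, $t(n)$ is not $\oo(T(n))$.
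\end{proof}

\subsection{Time bounds above quadratic}

From now on, $T$ is admissible and $n^2=\oo(T(n))$. Fix a constant $C\geq1$ such that $T(n+1)\leq C\,T(n)$ for all large $n$.

Our first candidate for a hard language describes narrow computations. For large $n$ and $|w|<n$, let $\pad_n(w)$ belong to $L_1$ iff the narrow clock answers yes on $T(n)$ and $w$. No other words belong to $L_1$. By Lemma~\ref{narrow}, $L_1\in\DT(\OO(T))$. If $L_1\notin\DT(\oo(T))$, we are done. So we make the following assumption.

\begin{quote}
$(*)$\quad A one-tape machine $M$ decides $L_1$ in time $t(n)=\oo(T(n))$.
\end{quote}

We may assume that $M$ never enters a negative cell.

\paragraph{Hints.}
For integers $0\leq j<\lambda$, divide the tape of $M$ into the \emph{blocks}
$$J_0=[0,\lambda+j),\qquad J_i=[i\lambda+j,\,(i+1)\lambda+j)\quad(i\geq1).$$
The moves from one block to another cut a computation of $M$ into \emph{episodes}. A \emph{hint} is a finite list of pairs, each consisting of a direction and a state of $M$, encoded with $\OO(1)$ bits per pair. We read it as a claim: these are, in order, all the moves between blocks and the states after them, and in the last episode $M$ accepts. For each episode, a hint thus determines its block, the cell and state in which it begins, and the way in which it is supposed to end.

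Let $V$ be the one-tape machine that works as follows on input $\langle n,\lambda,j,e\rangle w$.
\begin{itemize}
\item Reject unless $|w|<n\leq\lambda$, $j<\lambda$, and $e$ is a hint that never leads to the left of $J_0$.
\item On a separate track, mark a work area of $\lambda+j$ cells. The block $J_0$ will use all of it, and every other block will use its last $\lambda$ cells.
\item For each block that occurs in $e$, erase the work area, and write $\pad_n(w)$ into it if the block is $J_0$. Then simulate the episodes of this block in their order, starting each as $e$ prescribes. Reject if one of them ends in another way than $e$ claims.
\item Accept.
\end{itemize}
A \emph{header} is any word of the form $[V]\langle u_1,u_2,u_3,u_4\rangle$. The concatenations of headers form a regular language.

\begin{lemma}\label{step}
Assume $(*)$.
\begin{enumerate}[ a)]
\item If $p$ is a concatenation of headers and $U$ accepts $pw$, then $U$ accepts $w$.
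\item For every $\delta>0$, the following holds for all large $n$. If $|w|<n$ and $U$ accepts $w$ narrowly in time $T(n)$, then there is a header $p$ with $|p|\leq\log^6T(n)$ such that $U$ accepts $pw$ narrowly in time $\delta T(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to prove a) for one header. If $U$ accepts $[V]\langle n,\lambda,j,e\rangle w$, then $V$ accepts $\langle n,\lambda,j,e\rangle w$. We see by induction that the episodes simulated by $V$ are those of $M$ on $\pad_n(w)$. Indeed, if this holds for the earlier episodes, then they ended as claimed, so the next one starts in the true cell and state. Its block also has the true contents, because only the earlier episodes in that block have changed it. So $M$ accepts $\pad_n(w)$. By Lemma~\ref{narrow}, $U$ accepts $w$.

For b), put $\tau=T(n)$ and $\lambda=\lceil\tau/\log^5\tau\rceil$, so that $\lambda\geq n$. By Lemma~\ref{narrow}, $M$ accepts $\pad_n(w)$. The $\lambda$ possible values of $j$ give disjoint sets of boundaries between blocks. So, for some $j$, there are only $r\leq t(n)/\lambda=\OO(\log^5\tau)$ moves between blocks. Let $e$ be the true hint for this $j$. The header $p=[V]\langle n,\lambda,j,e\rangle$ has length $\OO(\log^5\tau)$, and $V$ accepts $\langle n,\lambda,j,e\rangle w$. This input has length $n'=n+\OO(\log^5\tau)$, so $(n')^2=\oo(\tau)$.

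We bound the resources of $V$. Reading the input, marking the work area and writing $\pad_n(w)$ take $\OO((n')^2+\lambda\log\lambda)+\poly(\log\tau)$ steps. The simulated steps number at most $t(n)$. For each of the $r+1$ episodes, $V$ spends $\OO(\lambda)$ further steps on erasing and on walking between the hint and the work area, and $\poly(\log\tau)$ steps on processing the hint. Since $(r+1)\lambda\leq t(n)+\lambda$, the total is $\oo(\tau)$. The number of visited cells is $\OO(\lambda)$.

By Lemma~\ref{universal}, $U$ accepts $pw$ in $\oo(\tau)$ steps on $\OO(\tau/\log^5\tau)$ cells. These bounds are uniform in $w$. For large $n$, they are below $\delta\tau$ and $\delta\tau/\log^4(\delta\tau)$, respectively.
\end{proof}

So a header of polylogarithmic length buys a speed-up, and the new computation is again narrow. We now repeat this.

\begin{lemma}\label{proofs}
Assume $(*)$. Then the following holds for all large $n$. Let $H\geq T(n)$, let $|w|+\log^8H<n$, and suppose that $U$ accepts $w$ within $H$ steps. Then there is a concatenation $p$ of headers such that $|p|\leq\log^8H$ and $U$ accepts $pw$ narrowly in time $T(n)$.
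\end{lemma}
\begin{proof}
Let $n_0$ be the least integer with $T(n_0)\geq H^2$. Then $n_0>n$ and $T(n_0)\leq CH^2$. As long as $n_i>n$, let $n_{i+1}$ be the largest integer with $T(n_{i+1})\leq T(n_i)/2$. For large $n$ it exists, and
$$T(n_{i+1})\geq T(n_{i+1}+1)/C>T(n_i)/(2C).$$
Let $r$ be the first index with $n_r\leq n$. Then $r\leq\log(CH^2)$.

We construct words $w_0,\ldots,w_r$ such that $U$ accepts $w_i$ narrowly in time $T(n_i)$ and
$$|w_i|\leq|w|+i\log^6(CH^2).$$
We can take $w_0=w$, because $U$ visits at most $H+1$ cells on this input. Suppose that we have $w_i$ for some $i<r$. Since $\log^7(CH^2)\leq\log^8H$ for large $n$, we have $|w_i|<n<n_i$. Lemma~\ref{step}\,b), applied to $n_i$ with $\delta=1/(2C)$, gives a header $p_i$ of length at most $\log^6(CH^2)$ such that $w_{i+1}=p_iw_i$ is as required.

Finally, $T(n_r)\leq T(n)$. So we can take $p=p_{r-1}\cdots p_1p_0$.
\end{proof}

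Together with Lemma~\ref{step}\,a), this says that $p$ is a short proof that $U$ accepts $w$, and that the narrow clock can check it in $\OO(T(n))$ steps.

\paragraph{Proof of Theorem~\ref{main}.}
By Proposition~\ref{low}, we may assume that $n^2=\oo(T(n))$, and we have seen that we may also assume $(*)$. Let $D$ be the following one-tape machine. It rejects all inputs below a suitable constant length. On a longer input $x$ of length $n$, it works as follows.
\begin{enumerate}[(i)]
\item\label{parse} Compute $\tau=T(n)$. \textbf{Reject} unless $x=\pad_n(\langle u,\alpha,p\rangle)$ for some words $u$ and $\alpha$ and a concatenation $p$ of headers.
\item\label{check} Run the narrow clock on $\tau$ and the word $p\,[G]\langle\tau,\alpha\rangle$. If the answer is no, \textbf{reject}.
\item\label{diag} Run the advised clock on $\tau$, $\alpha$ and the word $ux$. If it reports that $U$ rejects, \textbf{accept}. Otherwise, \textbf{reject}.
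\end{enumerate}
Let $L_2$ be the language accepted by $D$.

We first show that $L_2\in\DT(\OO(T))$. The words passed to the clocks have length $\OO(n+\log\tau)$, which is at most $\sqrt\tau$ for large $n$. They can be assembled in $\OO(\tau)$ steps. Thus Steps (\ref{parse}) and~(\ref{check}) take $\OO(\tau)$ steps. If $D$ reaches Step~(\ref{diag}), then $U$ accepts $p\,[G]\langle\tau,\alpha\rangle$ by Lemma~\ref{narrow}, and so it accepts $[G]\langle\tau,\alpha\rangle$ by Lemma~\ref{step}\,a). Hence $(\tau,\alpha)$ is good. By Theorem~\ref{clock}\,c), Step~(\ref{diag}) also takes $\OO(\tau)$ steps.

Now suppose that a one-tape machine $M'$ decides $L_2$ in time $t'(n)=\oo(T(n))$. Let $n$ be large and put $\tau=T(n)$. By Theorem~\ref{clock}\,a), there is a word $\alpha$ of length $\OO(\log^4\tau)$ such that $(\tau,\alpha)$ is good. By Theorem~\ref{clock}\,b) and Lemma~\ref{universal}, $U$ accepts $w=[G]\langle\tau,\alpha\rangle$ within $H=2^{2\log^5\tau}$ steps. Since $\log\tau\leq n^{1/50}$,
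$$\log^8H=256\log^{40}\tau\leq256\,n^{4/5}\qquad\text{and}\qquad|w|=\oo(n).$$
So Lemma~\ref{proofs} applies. It gives a concatenation $p$ of headers, of length $\oo(n)$, such that $U$ accepts $pw$ narrowly in time $\tau$. The word $\langle[M'],\alpha,p\rangle$ is shorter than $n$, and we put
$$x=\pad_n(\langle[M'],\alpha,p\rangle).$$

On input $x$, the machine $D$ passes Steps (\ref{parse}) and~(\ref{check}). By Lemma~\ref{universal}, $U$ halts on $[M']x$ within $c_{M'}(t'(n)+n^2+1)\leq\tau$ steps, with the same outcome as $M'$ on $x$. The advised clock reports this outcome. So $D$ accepts $x$ iff $M'$ rejects $x$, which is a contradiction. Hence $L_2\notin\DT(\oo(T))$.\qed

\medskip
The proof shows that one of the languages $L_1$ and $L_2$ separates the two classes, but it does not tell us which. For polynomial $T$, Lemmas~\ref{step} and~\ref{proofs} show that $(*)$ implies $\mathsf{EXP}=\mathsf{NP}$, so we expect that $L_1$ already does.

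The upper bound on $T$ was used only to fit the advice and its proof into the input. We leave open whether the hierarchy is also tight for exponential time bounds, and whether a one-tape machine can be clocked with constant overhead without any advice.

\begin{thebibliography}{99}

\bibitem{AAPS}
Y.~Afek, B.~Awerbuch, S.~Plotkin and M.~Saks.
Local management of a global resource in a communication network.
\emph{J. ACM}, 43(1):1--19, 1996.

\bibitem{Barak}
B.~Barak.
A probabilistic-time hierarchy theorem for ``slightly non-uniform'' algorithms.
In \emph{Proc. RANDOM}, 2002.

\bibitem{FS}
L.~Fortnow and R.~Santhanam.
Hierarchy theorems for probabilistic polynomial time.
In \emph{Proc. 45th FOCS}, 2004.

\bibitem{Furer82}
M.~F\"urer.
The tight deterministic time hierarchy.
In \emph{Proc. 14th STOC}, pages 8--16, 1982.

\bibitem{Furer84}
M.~F\"urer.
Data structures for distributed counting.
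\emph{J. Comput. Syst. Sci.}, 28(2):231--243, 1984.

\bibitem{Gajser}
D.~Gajser.
Verifying time complexity of deterministic Turing machines.
arXiv:1307.3648, 2013.

\bibitem{Hartmanis}
J.~Hartmanis.
Computational complexity of one-tape Turing machine computations.
\emph{J. ACM}, 15(2):325--339, 1968.

\bibitem{Hennie}
F.~C. Hennie.
One-tape, off-line Turing machine computations.
\emph{Information and Control}, 8(6):553--578, 1965.

\bibitem{HU}
J.~E. Hopcroft and J.~D. Ullman.
Relations between time and tape complexities.
\emph{J. ACM}, 15(3):414--427, 1968.

\bibitem{II}
K.~Iwama and C.~Iwamoto.
Improved time and space hierarchies of one-tape off-line TMs.
In \emph{Proc. MFCS}, 1998.

\bibitem{Lorys}
K.~Lory\'s.
New time hierarchy results for deterministic TMs.
In \emph{Proc. STACS}, 1992.

\bibitem{LL}
K.~Lory\'s and M.~Li\'skiewicz.
Two applications of F\"urer's counter to one-tape nondeterministic TMs.
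In \emph{Proc. MFCS}, 1988.

\bibitem{NZ}
N.~Nisan and D.~Zuckerman.
Randomness is linear in space.
\emph{J. Comput. Syst. Sci.}, 52(1):43--52, 1996.

\bibitem{Okechukwu}
O.~Okechukwu.
Online two-tape simulation of multitape Turing machines in $\Theta(T\log T/\log\log T)$ time.
arXiv:2612.50605.

\bibitem{Paterson}
M.~S. Paterson.
Tape bounds for time-bounded Turing machines.
\emph{J. Comput. Syst. Sci.}, 6:116--124, 1972.

\bibitem{Paul}
W.~J. Paul.
On time hierarchies.
\emph{J. Comput. Syst. Sci.}, 19:197--202, 1979.

\bibitem{SFM}
J.~I. Seiferas, M.~J. Fischer and A.~R. Meyer.
Separating nondeterministic time complexity classes.
\emph{J. ACM}, 25(1):146--167, 1978.

\bibitem{Sipser}
M.~Sipser.
\emph{Introduction to the Theory of Computation}.
Cengage Learning, third edition, 2013.

\bibitem{Trakhtenbrot}
B.~A. Trakhtenbrot.
Turing computations with logarithmic delay (in Russian).
\emph{Algebra i Logika}, 3(4):33--48, 1964.

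\bibitem{Zuckerman}
D.~Zuckerman.
Randomness-optimal oblivious sampling.
\emph{Random Structures and Algorithms}, 11(4):345--367, 1997.

\end{thebibliography}

\end{document}
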